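# Steiner Systems of Strength Four and Five from Steiner Structures

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Steiner structure $S_2[2,k,n]$ is known to yield a Steiner system $S(3,2^k,2^n)$. Let $3\le k<n$ and $n\not\equiv k+1 \pmod{2k}$. It is proved that, apart from finitely many pairs $(k,n)$, this system extends to a translation invariant $S(4,2^k+1,2^n+1)$, and then to an $S(5,2^k+2,2^n+2)$. In the excluded residue class no $S(4,2^k+1,2^n+1)$ exists. Conversely, every translation invariant $S(4,2^k+1,2^n+1)$ comes from a Steiner structure. An extension theorem for all fields and all strengths is also proved.

## 1 Introduction

Let $\mathbb F_q$ be the field of order $q$, and let $[m]_q=(q^m-1)/(q-1)$. A family of $k$-dimensional subspaces of $\mathbb F_q^n$ is a *Steiner structure* $S_q[t,k,n]$ if it covers every $t$-dimensional subspace exactly once. A family of $K$-subsets (*blocks*) of a $v$-set is a *Steiner system* $S(t,K,v)$, of *strength* $t$, if it covers every $t$-subset exactly once. Its parameters must be *admissible*: $\binom{K-i}{t-i}$ divides $\binom{v-i}{t-i}$ for $0\le i<t$.

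The blocks through a point, with that point deleted, form the *derived* system $S(t-1,K-1,v-1)$. The original system is an *extension* of the derived one.

Etzion and Vardy [7] showed that an $S_2[2,k,n]$ yields an $S(3,2^k,2^n)$. Zumbrägel [19] carried their construction over to affine designs and to arbitrary index, but the ordinary designs obtained still have strength at most three. An $S_2[2,3,13]$ was found in [4]. Keevash, Sah and Sawhney [13] proved that, for fixed $q,t,k$, Steiner structures exist for all large $n$ allowed by divisibility. Extensions of small Steiner systems are studied in [14].

For a fixed block size and a sufficiently large order, the decomposition theorems of Keevash [11] and of Glock, Kühn, Lo and Osthus [8] provide extensions, with no symmetry. The explicit threshold for the existence of designs in [12] is exponential in a power of $K$. A binary Steiner structure, however, may have only about $K^{\log_2K}$ points.

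Our aim is to raise the strength in the theorem of [7] from three to five, for all but finitely many of the parameters for which divisibility permits it. At strength four we keep the translation group, and this makes the implication reversible.

We use the scheme of reserves and absorbers of Delcourt and Postle [6], as simplified by Keevash [12]. The gadgets of Section 4 are adapted from [5, 6, 12]. The usual random packing step is not available for blocks as large as ours. We replace it by an algebraic construction in the spirit of the block spreading of Wilson [18] and Blanchard [3], based on Beaver's multiplication trick [2].

In Section 2 we state the results and reduce them to a decomposition theorem. In Section 3 we show that the translation group causes no arithmetic obstruction. In Section 4 we construct absorbers. In Section 5 we construct dense packings from polynomials. In Section 6 we make these packings avoid a given sparse hypergraph and complete the proof. Section 7 lists open problems.

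## 2 Relations between Steiner Structures and Steiner Systems

A Steiner structure $\mathbb S$ with parameters $S_q[2,k,n]$ defines a Steiner system $\mathcal P(\mathbb S)$ with parameters $S(2,[k]_q,[n]_q)$ on the one-dimensional subspaces. For $q=2$, let $\mathcal A(\mathbb S)$ consist of all cosets of the members of $\mathbb S$.

**Theorem 1** ([7]). *$\mathcal A(\mathbb S)$ is a Steiner system $S(3,2^k,2^n)$.*

The system $\mathcal A(\mathbb S)$ is an extension of $\mathcal P(\mathbb S)$. Let the translations act on $\mathbb F_2^n\cup\{\infty\}$ by fixing $\infty$. A *plane* is a 4-subset of $\mathbb F_2^n$ with sum zero.

**Theorem 2.** *If an $S(4,2^k+1,2^n+1)$ on $\mathbb F_2^n\cup\{\infty\}$ is translation invariant, then its derived system at $\infty$ is $\mathcal A(\mathbb S)$ for a Steiner structure $\mathbb S$ with parameters $S_2[2,k,n]$.*

*Proof.* The block through a plane $\{a,b,c,a+b+c\}$ is fixed by the translation by $a+b$. Its size is odd, so it contains $\infty$. Hence the block through $\{\infty,a,b,c\}$ contains $a+b+c$. The blocks of the derived system are therefore cosets of $k$-dimensional subspaces, and those through $0$ form a Steiner structure. □

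We next determine when the higher parameters are admissible.

**Lemma 1.** *Suppose that an $S_q[2,k,n]$ exists, where $2\le k<n$. Then $n\ge k^2-k+1$. For $q=2$ the following also hold.*

- *If $n\not\equiv k+1\pmod{2k}$, then $S(4,2^k+1,2^n+1)$ and $S(5,2^k+2,2^n+2)$ are admissible.*
- *If $n\equiv k+1\pmod{2k}$, then $S(4,2^k+1,2^n+1)$ is not admissible.*

*Proof.* Counting the blocks through a point gives $k-1\mid n-1$. Counting all blocks shows that $q^k-1$ divides $(q^a-1)(q^b-1)$, where $a=\gcd(k,n)$ and $b=\gcd(k,n-1)$. This is impossible if $a,b\le k/2$. Thus $n\equiv1$ or $k\pmod{k(k-1)}$, which gives the bound.

Let $x=2^k$ and $y=2^n$. By Theorem 1, we only have to check that the numbers of blocks
$$\frac yx\cdot\frac{(y^2-1)(y/2-1)}{(x^2-1)(x/2-1)}\qquad\text{and}\qquad\frac yx\cdot\frac{(y^2-1)(y^2/4-1)}{(x^2-1)(x^2/4-1)}$$
are integers. We have $x/2-1\mid y/2-1$ and $x^2/4-1\mid y^2/4-1$. If $k\mid n$, then $x^2-1\mid y^2-1$ and we are done. If $2k\mid n-1$, then $x^2-1\mid y/2-1$, and it remains to note that $\gcd(x^2-1,x^2/4-1)=3$ divides $y^2-1$.

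In the remaining case $n\equiv k+1\pmod{2k}$, so $y\equiv-2\pmod{x+1}$. Then $(y+1)y(y-1)(y-2)\equiv24\not\equiv0\pmod{x+1}$. □

The next two theorems are our main results.

**Theorem 3.** *For all but finitely many pairs $(k,n)$ with $3\le k<n$ and $n\not\equiv k+1\pmod{2k}$, the following holds. For every Steiner structure $\mathbb S$ with parameters $S_2[2,k,n]$, the system $\mathcal A(\mathbb S)$ has a translation invariant extension $S(4,2^k+1,2^n+1)$, and this in turn has an extension $S(5,2^k+2,2^n+2)$.*

**Corollary 1.** *For these pairs, an $S_2[2,k,n]$ exists if and only if a translation invariant $S(4,2^k+1,2^n+1)$ exists.*

By [13], such systems of strength four exist for every $k\ge3$ and all large $n\equiv k\pmod{k(k-1)}$.

**Theorem 4.** *For every $s\ge3$ there is a constant $C$ with the following property. Let $\mathbb S$ be an $S_q[2,k,n]$ with $n\ge Ck$, where $q$ is arbitrary. Then $\mathcal P(\mathbb S)$ can be extended $s-2$ times if and only if $S(s,[k]_q+s-2,[n]_q+s-2)$ is admissible.*

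By Lemma 1, the condition $n\ge Ck$ is automatic when $n>k\ge C+1$.

Both theorems follow from a result on hypergraphs. A *$t$-graph* on a $v$-set $V$ is a set of $t$-subsets, called *edges*. We identify it with its characteristic vector. The *degree* of a set $S$ in an integer vector indexed by $t$-sets is the sum of the entries at the $t$-sets containing $S$. A $t$-graph is *$\theta$-bounded* if all $(t-1)$-sets have degree at most $\theta v$.

A *clique* consists of the $t$-subsets of a $K$-set. A *packing* of $G$ is a family of edge-disjoint cliques in $G$, and its *leave* is the set of uncovered edges. A *decomposition* is a packing with empty leave. Let $\Lambda$ be the integer span of all cliques on $V$.

A *$j$-cycle* is an integer vector on $j$-sets in which all smaller sets have degree zero. A *$j$-octahedron* is the expansion of $\prod_{i=1}^j(a_i-b_i)$, for $2j$ distinct points, with monomials read as $j$-sets.

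**Theorem 5** ([9, 17]). *If $v\ge K+t$, an integer vector lies in $\Lambda$ if and only if the degree of each $i$-set is divisible by $\binom{K-i}{t-i}$, for $0\le i<t$. If $v\ge2j$, the $j$-cycles are generated over $\mathbb Z$ by the $j$-octahedra.*

We treat two cases together. In the *plain case*, $\Gamma$ is the trivial group. In the *translation case*, $t=4$, $V=\mathbb F_2^n$, and $\Gamma$ is the group of translations. Conditions about planes refer only to the translation case. Write $\sigma z=\sum_{\gamma\in\Gamma}\gamma z$.

**Theorem 6.** *For $t\ge3$ and $\beta>0$ there is a constant $C$ such that the following holds in both cases. Let $K>t$ and $v\ge K^C$. Let $G\in\sigma\Lambda$ be a $t$-graph with no planes whose complement is $v^{-\beta}$-bounded. Then $G$ has a $\Gamma$-invariant decomposition.*

*Proof of Theorems 3 and 4.* Take an $S(t-1,K-1,v)$ such that $S(t,K,v+1)$ is admissible. Let $G$ consist of the $t$-sets lying in no block. It is obtained from the complete $t$-graph on $v+1$ points by deleting the cliques on the sets $B\cup\{\infty\}$, so $G\in\Lambda$ by Theorem 5. In the complement of $G$ on the original $v$ points, each $(t-1)$-set has degree $K-t$.

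A decomposition of $G$, together with the sets $B\cup\{\infty\}$, is an extension. Applying the plain case of Theorem 6 for $t=3,\dots,s$ proves Theorem 4.

For Theorem 3, start with $\mathcal A(\mathbb S)$. Apply the translation case, whose hypothesis is verified in Lemma 2 below, and then the plain case with $t=5$. This works when $n/k$ exceeds an absolute constant. By Lemma 1, only finitely many pairs remain. □

## 3 An Invariant Integral Solution

The condition $G\in\sigma\Lambda$ asks for more than the divisibility conditions. In this section we verify it for Steiner structures.

**Lemma 2.** *Let $\mathbb S$ be an $S_2[2,k,n]$ with $3\le k<n$ and $n\not\equiv k+1\pmod{2k}$. Let $K=2^k+1$, and let $G$ consist of the 4-sets in no block of $\mathcal A(\mathbb S)$. Then $G$ has no planes and $G\in\sigma\Lambda$.*

*Proof.* Let $x=2^k$ and $y=2^n$. Every plane lies in a block. Any other 4-set spans a coset of a three-dimensional subspace $T$, its *direction*. The 4-sets of direction $T$ form seven translation classes, one for each nonzero value in $T$ of the sum of the four points.

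The edges of $G$ are the 4-sets whose direction lies in no member of $\mathbb S$. Let $\mathcal T$ be the set of these directions. Each two-dimensional subspace lies in $(y-x)/4$ members of $\mathcal T$. This number is a multiple of $x/4$, and in particular it is even. Double counting shows that $x/4$ divides $|\mathcal T|$.

Let $g$ contain one edge from each translation class of $G$. We need $g\in\Lambda+\ker\sigma$. By duality, it suffices to prove $f(g)=0$ for every translation invariant homomorphism $f$ to $\mathbb Q/\mathbb Z$ which vanishes on $\Lambda$. By Lemma 1 we have $G\in\Lambda$, so $yf(g)=f(G)=0$. We may therefore assume that $f$ takes values in $\mathbb Z[1/2]/\mathbb Z$.

For a function $h$ on triples, let $\delta h(e)$ be its sum over the four triples in $e$.

**Claim 1:** It suffices to prove $f(g)=0$ for every invariant $f$ of the form $\delta h$ with $2h=0$.

The 4-cycles lie in $\Lambda$, and the group of values is divisible. Hence $f=\delta h$ for some $h$. Since $K-3$ is twice an odd number, $2h$ sums to zero on the triples of each $K$-set.

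Apply Theorem 5 with $t=3$. If all point degrees of a vector on triples are divisible by $x/2$, then an odd multiple of it is an integer combination of cliques. Consequently
$$2h(S)=\sum_{a\in S}u(a)$$
for some function $u$ with $(x/2)u=0$. The invariance of $2f(e)=3\sum_{a\in e}u(a)$ forces $u(a+\gamma)-u(a)$ to be independent of $a$. Thus $u=u_0+\lambda/2$, where $u_0$ is constant and $\lambda$ is a linear form over $\mathbb F_2$.

Choose a constant $h_0$ with $2h_0=3u_0$. Then $\delta h_0(g)=6u_0\cdot7|\mathcal T|=0$.

Let $h_1(S)$ be $0,\frac14,0,\frac34$ according as $\lambda=1$ at $0,1,2,3$ points of $S$. The corresponding values of $\delta h_1$ are $0,\frac34,\frac12,\frac34,0$, so $\delta h_1$ is invariant. Its sum over the seven classes of direction $T$ is $0$ if $T\subseteq\ker\lambda$, and $4\cdot\frac34+3\cdot\frac12=\frac12$ otherwise.

Each $T\not\subseteq\ker\lambda$ has six two-dimensional subspaces not contained in $\ker\lambda$. The total number of such subspaces is even, and each lies in an even number of members of $\mathcal T$. So the number of such $T\in\mathcal T$ is even, and $\delta h_1(g)=0$. Replacing $h$ by $h-h_0-h_1$ proves the claim.

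From now on $f$ has values in $\mathbb F_2$. Extend it to ordered quadruples, with value zero if an entry is repeated. It is then a normalized homogeneous 3-cocycle of the group $\Gamma$.

**Claim 2:** We may assume that this cocycle is a coboundary.

Recall that $H^3(\Gamma,\mathbb F_2)$ is the space of cubic forms. Since $f$ vanishes on each subgroup of order two, its cubic form vanishes at every point. The form is therefore a sum of forms $\lambda^2\mu+\lambda\mu^2$, with $\lambda,\mu$ independent linear forms.

Let $f_{\lambda\mu}(e)=1$ exactly when $(\lambda,\mu)$ is injective on $e$. This cocycle is inflated from $\mathbb F_2^2$ and vanishes on subgroups of order two. For a basis $a,b$ of $\mathbb F_2^2$, it takes the value $1$ on the bar cycle $[a|a|b]+[a|b|a]+[b|a|a]$. Hence it represents $\lambda^2\mu+\lambda\mu^2$.

Now $f_{\lambda\mu}(g)$ counts the $T\in\mathcal T$ which are mapped onto $\mathbb F_2^2$. Fix a one-dimensional subspace of $\mathbb F_2^2$. The number of two-dimensional subspaces of $T$ with this image is $1$ if $T$ is mapped onto $\mathbb F_2^2$, and is $0$ or $6$ otherwise. Double counting gives $f_{\lambda\mu}(g)=0$. Subtracting such cocycles proves the claim.

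Thus $f$ is the coboundary of an invariant function $\phi$ on ordered triples which vanishes when two consecutive entries are equal. Put $\varepsilon(d)=\phi(0,d,0)$. The equations $f(a,b,a,c)=f(c,a,b,a)=0$ show that exchanging adjacent entries $a,b$ changes $\phi$ by $\varepsilon(a+b)$.

Since $\Gamma$ acts freely on triples, we can give all triples a translation invariant reference order. Order each edge of $g$ arbitrarily, and expand $f(g)$ in the values of $\phi$ at reference orders and the values of $\varepsilon$. Each translation class of triples occurs $y-x$ times, so the values of $\phi$ cancel.

Fix $d\ne0$. Let $\chi(b)=1$ if $0$ precedes $d$ in the reference order of $\{0,d,b\}$, and let $\chi(b)=0$ otherwise. Then $\chi(b+d)\ne\chi(b)$. Modulo 2, the coefficient of $\varepsilon(d)$ is half the number of edges $\{0,d,b,c\}\in G$ with $\chi(b)\ne\chi(c)$.

There are $\rho=(y-2)/(x-2)$ members of $\mathbb S$ through $d$, and $\chi$ splits the points of each, other than $0$ and $d$, equally. So the coefficient is $\rho(\rho-1)(x/2-1)^2/2$. This is even, because $k\ge3$ gives $\rho\equiv1\pmod4$. Thus $f(g)=0$. □

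## 4 Sparse Absorbers

The rest of the paper proves Theorem 6. If it fails, there is a sequence of counterexamples with $v\to\infty$ and $K=v^{o(1)}$. We work along such a sequence.

We write $\tilde O(a)$ for a quantity at most $av^{o(1)}$. A quantity is *small* if it is at most $v^{-c}$ for a constant $c>0$. A graph is *sparse* if it is $\theta$-bounded with $\theta$ small. In this section, the given graphs and the resulting packings are $\Gamma$-invariant.

We use two standard probabilistic facts.

- *Azuma's inequality.* Consider a function of $O(v)$ independent trials, or of independent random permutations of total length at most $v$. Suppose that altering one trial, or applying one transposition, changes it by $\tilde O(1)$. Then it is within $v^{2/3}$ of its mean, except with probability $\exp(-v^{1/3-o(1)})$.
- *The local lemma.* Suppose that each bad event depends on at most $2t$ independent variables, and that the events involving any one variable have total probability $o(1)$. Then all bad events can be avoided.

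We start with the local decoders of [12, 17].

**Lemma 3.** *There is a positive integer $R=K^{O(1)}$ such that, for each $t$-subset $e$ of a $(K+t)$-set $Z$, the vector $Re$ is an integer combination of cliques in $Z$ with coefficients of size $K^{O(1)}$.*

*Proof.* Give the clique on $Z\setminus T$ the coefficient $x_{|T\cap e|}$. An edge $e'$ with $|e\setminus e'|=j$ receives $\sum_{i\le j}\binom ji\binom{K-j}{t-i}x_i$. This is a triangular system of order $t+1$ with nonzero diagonal. Let $R$ be its determinant and apply Cramer's rule. □

We call this combination a *decoder* for $e$.

A *rooted graph* is a $t$-graph in which some vertices, the *roots*, have prescribed images in $V$. The other vertices are *free*. We require that every edge has a free vertex, that the roots of an edge have distinct images, and that edges with the same free vertices have different sets of root images. The group $\Gamma$ acts compatibly, acts freely on the free vertices, and no edge has two free vertices in one orbit.

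The graph is *$\theta$-rooted* if each $S\subseteq V$ with $|S|<t$ is the set of root images of at most $\theta v^{t-|S|}$ edges. An *embedding* is an equivariant choice of images for the free vertices which maps the edges to distinct $t$-sets. It need not be injective on vertices, but it maps packings to packings.

**Lemma 4.** *Let $H$ be $\theta$-rooted, where $\theta$ is small and $v^{-1/2}\le\theta\le p^{4t}$. Suppose that each free vertex has degree $\tilde O(1)$ and an equivariantly assigned list of at least $pv$ allowed images. Let $N$ be $\theta'$-bounded, with $\theta'/p$ small. Then $H$ has an embedding whose image avoids $N$ and is $\tilde O(\sqrt\theta)$-bounded. We may also require the following.*

1. *A given $\theta_1$-rooted subgraph, where $v^{-1/2}\le\theta_1\le\theta$, has an $\tilde O(\sqrt{\theta_1})$-bounded image.*
2. *In the plain case, let $V$ be split into $P\le\sqrt v$ equal fibres, with $1/(pP)$ small. If the roots of each edge lie in distinct fibres, then so does its whole image, and each $(t-1)$-set has $\tilde O(\sqrt\theta\,v/P)$ neighbours in each fibre.*

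*Proof.* Choose the images uniformly from the lists, independently for different orbits. Split $V$ into buckets of size $\Theta(\theta^{-1/2})$. In part 2 take the buckets inside the fibres, and in the translation case take the cosets of a subgroup.

Two $t$-sets are *close* if they are equal or differ by exchanging two points of one bucket. Two edges are *related* if they have free vertices in a common orbit. An edge $e$ has three kinds of bad events.

- Its image is not a $t$-set, lies in $N$, or, in part 2, meets a fibre twice. The probability of this is small.
- Its image is close to that of an unrelated edge. The expected number of edges mapped onto a given $t$-set is $O(\theta p^{-t})$. So these events have total probability $O(\theta^{1/2}p^{-t})=O(\theta^{1/4})$.
- Its image is a $t$-set which is also the image of another related edge. That edge is $\gamma e'$, where $e'$ is one of the $\tilde O(1)$ edges sharing a free vertex $u$ with $e$. If $\gamma=0$, the two edges must have different sets of free vertices, and the probability is $O(1/(pv))$. For $\gamma\ne0$, condition on the images of the other vertices of $e$ and $e'$. Then $\gamma$ is a difference of two of these images, and the image of $u$ differs from one of them by $\gamma$. This leaves $O(1)$ possible images for $u$, over all $\gamma\neq 0$ together.

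Translates of an event coincide, so the local lemma applies. The edges whose images consist of a given $(t-1)$-set and a point of a given bucket are now pairwise related. They lie in $\tilde O(1)$ orbits, each of which contributes at most $t$ of them. This gives the degree bounds. For part 1, add the events of the second kind within the subgraph, with buckets of size $\Theta(\theta_1^{-1/2})$. □

For a family $\mathcal B$ of $K$-sets, possibly with repetitions, let $\partial\mathcal B$ be the sum of their cliques.

**Lemma 5.** *Let $\mathcal B_0\subseteq\mathcal B$, where each $t$-set lies in $\tilde O(1)$ members of $\mathcal B$. There is a $t$-graph $A$, using new vertices of degree $\tilde O(1)$, with subgraphs $A_e$, such that the following hold.*

1. *$A$ is an edge-disjoint union of gadgets of size $\tilde O(1)$, and $\tilde O(1)$ gadgets are attached to each $B\in\mathcal B$. Every edge of these gadgets has a new vertex, and its old vertices lie in $B$.*
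2. *Let $\mathcal B'\subseteq\mathcal B$, and let $L$ be a $t$-graph on the old vertices. Then $A\cup L$ has a packing whose leave lies in the union of $A_e\cup\{e\}$ over the $t$-sets $e$ at which $\partial\mathcal B'-\partial\mathcal B_0\ne L$.*

*If $\Gamma$ acts freely on $\mathcal B$ and preserves $\mathcal B_0,\mathcal B',L$, and $L$ has no planes, then $A$ and the packing can be taken invariant.*

*Proof.* Take a prime $\ell\in[K,2K]$. Let $\Omega$ be the complete $K$-partite $t$-graph with parts $\mathbb F_\ell$, indexed by $K$ elements of $\mathbb F_\ell$. It has two decompositions: the graphs of the polynomials of degree less than $t$, and those of the monic polynomials of degree $t$.

Let $B$ be the graph of the zero polynomial. The clique of the second decomposition through an edge $e\subset B$ meets $B$ exactly in $e$. Call it the *port* at $e$. We use four gadgets, each with its own new vertices.

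- The *booster* on $B$ is $\Omega$ with the clique on $B$ deleted. It has a decomposition. It also has a packing, its *open state*, whose leave consists of all the ports, each without its edge $e$.
- A *hinge* between cliques $D,D'$ meeting exactly in $e$ is a copy of $\Omega$ in which $D,D'$ play the roles of $B$ and its port at $e$, with both cliques deleted. It becomes decomposable when either $D-e$ or $D'-e$ is added.
- For a *fake edge* at $e$, take a $K$-set $C\supset e$. For each other $t$-set $e'\subset C$, take a clique $D_{e'}$ through $e'$ whose other vertices are new. The fake edge is $F=\bigcup_{e'\ne e}(D_{e'}-e')$.
- Given $F$ and a port $D_e$ at $e$, their *connector* consists of a booster on $C$ and, for each $t$-set $e'\subset C$, a hinge between $D_{e'}$ and the port of this booster at $e'$.

A connector is decomposable: open its booster and let the hinges take its ports. It is also decomposable together with $F\cup(D_e-e)$: decompose its booster and let the hinges take the graphs $D_{e'}-e'$.

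Let $A$ consist of a booster on each $B\in\mathcal B$, a fake edge at $e$ for each $B\in\mathcal B_0$ and each $t$-set $e\subset B$, and a connector for each fake edge and port at the same $e$. A connector is attached to the same member as its fake edge. Let $A_e$ consist of the ports at $e$ without $e$, and of the fake edges and connectors at $e$.

All gadgets are edge-disjoint, since the new vertices of an edge identify its gadget. For the hinges, note that each edge has a vertex outside each of the two deleted cliques. This proves part 1.

For part 2, open the boosters of $\mathcal B'$ and decompose the others. Where the equation holds at $e$, the open ports outnumber the fake edges by $L(e)$. Match each fake edge to an open port and use their connector. If $e\in L$, the remaining port forms a clique with $e$. Decompose the unused connectors.

In the invariant setting, make these choices once for each orbit. The stabilizer of a plane acts freely on its ports and on its fake edges, so the matching there can be chosen invariant. □

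We call $A$ the *switch graph* of $(\mathcal B,\mathcal B_0)$.

**Lemma 6.** *Let $p_j=v^{-\alpha_j}$, with constants $0<\alpha_0\le\dots\le\alpha_{t-1}\le2^{-t-2}$. There are sets $V_S\subseteq V\setminus S$, for $|S|<t$, with $V_S\subseteq V_{S'}$ whenever $S'\subseteq S$, such that the following hold.*

1. *For $1\le j=|S|\le t$, the set $V_S^*=\bigcap_{S'\subsetneq S}V_{S'}\setminus S$ has at least $p_{j-1}^{2^t}v$ points.*
2. *Let $X_j$ consist of the $\Gamma$-translates of the $t$-sets $S\cup T$ with $|S|=j$ and $T\subseteq V_S$. Then $X_0$ is $O(p_0)$-bounded, and $X_j$ is $O(p_j/p_0)$-bounded for $1\le j<t$.*
3. *In the translation case, $\Gamma_1=V_\emptyset$ is a subgroup of index $O(1/p_0)$, and $V_{S+\gamma}=V_S+\gamma$ for $\gamma\in\Gamma_1$.*

*Proof.* Choose $V_\emptyset$ of size between $p_0v/2$ and $p_0v$, a subgroup in the translation case. In the plain case let $\Gamma_1$ be trivial. For each $\Gamma_1$-orbit of pairs $(S,u)$, with $1\le|S|<t$ and $u\in V_\emptyset$, perform a trial with success probability $p_{|S|}$. Let $V_S$ consist of the $u\in V_\emptyset\setminus S$ for which $(S',u)$ succeeds for every nonempty $S'\subseteq S$.

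Azuma's inequality gives part 1. It also shows that, if all but one of the $j+1$ points of a pair $(S,u)$ are fixed, there are $O(p_jv)$ successful choices for the last point. So for $j\ge1$ the sets $S\cup T$ form an $O(p_j)$-bounded graph, and this graph has $O(1/p_0)$ distinct translates. For $j=0$, note that distinct translates of $V_\emptyset$ are disjoint. □

**Corollary 2.** *For every $c>0$ there is a sparse graph $X$ such that each $t$-set $e$ has a list of at least $v^{1-c}$ points outside $e$, with the following property: all $t$-subsets of the union of $e$ and its list, other than $e$, lie in $X$.*

*Proof.* Take $\alpha_j=2\alpha_0$ for $j\ge1$, with $\alpha_0$ sufficiently small. Let $X=\bigcup X_j$, and use the lists $V_e^*$. □

We call $X$ a *reserve*. Let $E$ be disjoint from $X$ and have no planes. Suppose that $E$ and $N$ are $v^{-5tc}$-bounded, where $5tc\le1/2$. Attach $K-t$ free vertices to each $e\in E$, with the list of $e$. Lemma 4 then gives a packing which covers $E$ and has all its other edges in $X\setminus N$.

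**Lemma 7.** *Let $Y$ and $N$ be sparse, where $Y$ has no planes. There is a sparse graph $A$, disjoint from $Y\cup N$, such that $A\cup L$ has an invariant decomposition for every $L\subseteq Y$ with $L\in\sigma\Lambda$.*

*Proof.* Let $Y$ be $p_t$-bounded, where $p_t=v^{-\alpha}$ and $0<\alpha<1/4$. Apply Lemma 6 with $\alpha_j=\alpha(5t2^t+1)^{j-t}$. Then $p_j/p_0\le p_{j-1}^{5t2^t}$ for $1\le j\le t$.

On $V$ and on each $V_S$, fix a $2t$-connected ordinary graph of degree $\tilde O(1)$, equivariantly under $\Gamma_1$. Powers of paths will do, symmetrized under the stabilizer of $S$. In the translation case we use hypercubes on $V$ and $V_\emptyset$ instead.

Call an octahedron *short* if its pairs are edges of this graph. For $j\le t$, the short $j$-octahedra generate all $j$-cycles. This follows from Theorem 5, since each pair can in turn be replaced by a path avoiding the other $2j-2$ points.

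To *place* a $\Gamma_1$-invariant family of configurations, we pick one from each $\Gamma_1$-orbit. We then embed all $\Gamma$-translates of the picked ones, with disjoint sets of free vertices, by Lemma 4.

**Step 1: Lower degrees.** For each short $j$-octahedron on $V$, with $0\le j<t$, take $K-j$ free vertices. Adding them to each of its $2^j$ terms gives $2^j$ cliques. Place these configurations. The graph to be embedded is $v^{-1/2}$-rooted. Let $Y_0$ be the edge set of the $\Gamma_1$-translates of the picked cliques.

In the signed sum of the $2^j$ cliques, the degrees of the $j$-sets form $\binom{K-j}{t-j}$ times the octahedron, and all lower degrees vanish. Working through $j=0,\dots,t-1$, we can therefore reduce every vector in $\Lambda$ to a $t$-cycle by subtracting these cliques. Using only $t-j$ of the added vertices shows in the same way that every integer vector is a $t$-cycle plus a vector supported on $Y_0$.

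**Step 2: Lifting.** Let $Y'$ consist of $Y_0$ and one $\Gamma_1$-orbit from each $\Gamma$-orbit in $Y$. In the translation case, include also the translates of $Y_0$ by the vectors $\gamma_1,\dots,\gamma_n$ of a basis. Each $\Gamma$-orbit meets $Y'$ in $\tilde O(1)$ orbits of $\Gamma_1$, and the union of the translates of $Y'$ is $O(p_t)$-bounded.

We claim that every $L$ as in the statement equals $\sigma z$ for some $z\in\Lambda$ supported on $Y'$. Write $L=\sigma g$, with $g$ supported on $Y'$. Then $g\in\Lambda+\ker\sigma$, and each element of $\ker\sigma$ has the form $\sum_i(\gamma_i-1)z_i$. By Step 1, modulo $\Lambda$ we may take each $z_i$ to be supported on $Y_0$. Then $z=g-\sum_i(\gamma_i-1)z_i$ proves the claim.

**Step 3: Cycles.** For $|S|<t$, let $O$ range over the short $(t-|S|)$-octahedra on $V_S$. For $|S|=t$, take only $S\in Y'$, and let $O=1$. Consider the $t$-octahedra
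$$O\cdot\prod_{a\in S}(a-a'),\tag{1}$$
where the $a'$ are free vertices with list $V_S^*$.

Fix $j=|S|$. Among the $\Gamma$-translates of the picked octahedra, the terms with no free vertex lie in $X_j$, or in a translate of $Y'$ when $j=t$. Each such term occurs $\tilde O(1)$ times. For $j=t$ this was noted in Step 2. For $j<t$, the nonempty part coming from $O$ determines the translation modulo $\Gamma_1$.

For $j\ge1$, the remaining terms therefore form an $\tilde O(p_j/p_0)$-rooted graph. So these octahedra can be placed, separately for each $j$.

The $\Gamma_1$-translates of the picked octahedra generate every $t$-cycle on $Y'$. To see this, temporarily regard $O$ and the $a'$ as lying in a disjoint copy of $V_\emptyset$. The octahedra with $|S|=t$ move the cycle onto sets $S\cup T$ with $|S|<t$ and $T$ in the copy of $V_S$.

If $|S|$ is largest among the sets which occur, the coefficients of the sets $S\cup T$ form a $(t-|S|)$-cycle on $V_S$. Subtracting octahedra (1) removes it, and creates only terms of the same form with smaller $S$. We continue down to $S=\emptyset$, and then identify the copy with $V_\emptyset$.

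**Step 4: Coefficients.** Call the picked cliques of Step 1 and the picked octahedra of Step 3 *generators*. Their translates are supported on a sparse graph and use each $t$-set $\tilde O(1)$ times. We have shown that $L=\sigma\sum c_\Delta\Delta$ for some integers $c_\Delta$, where $\Delta$ runs over the generators.

As in [12], reduce the $c_\Delta$ modulo $R$. The resulting error is $\sigma\sum_e a_eRe$, where $e$ runs over orbit representatives in the sparse graph. The $a_e$ are integers of size $\tilde O(1)$.

Give each such $e$ a decoder, using $K$ auxiliary vertices of its own. Write each octahedron among the generators as a signed sum of $2^t$ cliques, using $K-t$ auxiliary vertices of its own. Now $L$ is obtained by applying $\sigma$ to a combination of cliques from a fixed list, with coefficients bounded by some $m=\tilde O(1)$ independent of $L$.

Let $\mathcal B$ contain $2m$ copies of each of the $|\Gamma|$ translates of each listed clique, and put $m$ of these copies in $\mathcal B_0$. Then $L=\partial\mathcal B'-\partial\mathcal B_0$ for an invariant $\mathcal B'\subseteq\mathcal B$. With all vertices outside $V$ free, the switch graph is $\theta$-rooted for a small $\theta$. Embed it away from $Y\cup N$ by Lemma 4, and apply Lemma 5. □

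## 5 Packings from Polynomials

In this section there is no group. Let $U$ be a set of $P$ *positions*. For a $t$-graph $H$ on $U$, let $H(W)$ consist of the $t$-subsets of $U\times W$ which project onto edges of $H$. For complete $H$ we write $\mathcal K(W)$. The sets $\{u\}\times W$ are the *fibres*.

A *section* is the set of edges inside the graph of a function $U\to W$. Restricting a section to $K$ positions gives a clique. If $U$ lies in a field $F$ and $W$ is a vector space over $F$, the polynomials of degree less than $t$ with coefficients in $W$ partition $\mathcal K(W)$ into sections.

Split $U$ into at most $2t+1$ classes. The *type* of a $t$-set $I\subseteq U$ records its number of points in each class. Choose a function $\varphi_\tau:U\to F$ for each type $\tau$, and over each $I$ of type $\tau$ take the edge given by $\varphi_\tau$. We call the resulting subgraph of $\mathcal K(F)$ a *patchwork*.

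**Lemma 8.** *There is $r=r(t)\ge3$ with the following property. Let $F=\mathbb F_Q$, where $Q>t$ is prime, and let $U\subseteq F$. There is a map $\pi:\mathcal K(F^r)\to\mathcal K(F)$ which preserves the positions of edges, such that:*

1. *the preimage of every patchwork is a disjoint union of sections;*
2. *the edges formed by $t-1$ given vertices and a vertex of one further fibre are distributed equally among their $Q^t$ possible images.*

*Proof.* A *labelling* is a map $\ell:\mathcal K(F^d)\to F$. It *realizes* a function $h:\binom Ut\to F$ if the edges $e$ with $\ell(e)=h(I)$, where $I$ is the projection of $e$, form a disjoint union of sections. Call a family of functions *encodable* if it is closed under $h\mapsto ah+b$, and one labelling, with $d$ bounded in terms of $t$, realizes all its members.

For $\varphi:U\to F$, let $c_j(\varphi)(I)$ be the coefficient of $\xi^j$ in the polynomial of degree less than $t$ which agrees with $\varphi$ on $I$. For each $j$, the functions $c_j(\varphi)$ form an encodable family. Indeed, label an edge of $\mathcal K(F)$ by the $j$-th coefficient of its interpolating polynomial. The required sections are $\varphi+g$, where $\deg g<t$ and the $j$-th coefficient of $g$ is zero.

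An edge of $\mathcal K(W_1\times W_2)$ is a pair of edges with the same positions, and a pair of sections is a section. Suppose that $\ell_1,\ell_2$ encode $\mathcal F,\mathcal G$. Then $\ell_1+\ell_2$ encodes $\mathcal F+\mathcal G$, since the condition $\ell_1+\ell_2=f+g$ splits into the conditions $(\ell_1,\ell_2)=(f+a,g-a)$ for $a\in F$.

Let $\ell_3$ encode $\mathcal F+\mathcal G$ on further coordinates. Then $\ell_1\ell_2-\ell_3$ encodes the functions $fg+c$. This is the identity behind [2]: the condition $\ell_1\ell_2-\ell_3=fg+c$ splits into the conditions
$$(\ell_1,\ell_2,\ell_3)=(f+a,\ g+b,\ bf+ag+ab-c),\qquad a,b\in F.$$
It follows that one labelling realizes all polynomials of bounded degree in a bounded number of functions $c_j(\varphi)$, with arbitrary choices of the $\varphi$. Adding the labelling by the leading coefficient, on one more coordinate, makes all labels equally frequent on each set of edges in part 2.

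Up to sign, the elementary symmetric functions of $I$ are the $c_j(\xi^t)(I)$. By Newton's identities, the power sums $s_j(I)$, for $j<t$, are polynomials in them. If $\varphi$ is the indicator of a class, then $I$ has $\sum_jc_j(\varphi)(I)s_j(I)$ points in that class.

Since $Q>t$, the indicator $1_\tau$ of a type is a polynomial of bounded degree in these counts. Hence our labelling realizes $\sum_\tau1_\tau c_j(\varphi_\tau)$, which is the $j$-th interpolation coefficient of the edge of a patchwork. Take $t$ copies of the labelling on separate coordinates. Let $\pi(e)$ be the edge whose interpolation coefficients are the $t$ labels of $e$. □

**Lemma 9.** *There is $C=C(t)$ such that the complete $t$-graph on at least $K^C$ points has a packing which leaves at most a fraction $K^{-t}$ of the edges.*

*Proof.* For bounded $K$ this follows from Rödl's theorem [16], which gives packings whose uncovered fraction tends to zero. So let $K$ be large, and choose a prime $P\in[K^{t+3},2K^{t+3}]$. Write $[a]=\{1,\dots,a\}$.

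For large $a$ there is a prime in $[a-a^{3/4},a]$, by [10]. Therefore, if $a\ge P^4b$, all but a fraction $O(1/P)$ of $\mathcal K([a])$ splits into copies of $\mathcal K([b])$. To obtain them, blow up the polynomial sections over a prime field of order just below $a/b$.

Put $z=P^4$, and call $\mathcal K([d]\times[z])$ a *$d$-cube*. The *pattern* of an edge is the multiset of its coordinates in $[d]$, and its *shape* is the multiset of their multiplicities. The number of patterns of a given shape with $j$ distinct values is $\binom dj$ times a constant depending only on the shape. Solving a triangular system gives integers $a_d=O(K^{t-1})$ such that
$$\binom Kj=\sum_{d=1}^{t-1}a_d\binom dj\qquad(1\le j<t).\tag{2}$$
A *kit* consists of one $K$-cube and, for each negative $a_d$, of $|a_d|$ $d$-cubes.

Take a prime $Q\in[P^{13},2P^{13}]$. Split $\mathcal K(\mathbb F_Q)$ into copies of $\mathcal K([P^9])$. Allot these copies to the cube sizes in proportion to their shares of the edges of a kit, and split each into cubes of its allotted size. This covers all but a fraction $O(1/P)$ of the edges by edge-disjoint kits.

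In a $K$-cube, first consider the edges whose pattern has $t$ distinct values. Identify $U$ with $\mathbb F_P$ and $[z]$ with $\mathbb F_{P^4}$. Take the cliques $\{(g(i),i,g'(i)):i\in[K]\}$, where $g,g'$ are polynomials of degree less than $t$ over these fields and $g$ is injective on $[K]$. They pack all but a fraction $O(K^2/P)$ of these edges.

By (2), the other patterns of the kit can be matched, preserving shapes, with all the patterns of a collection of abstract cubes, consisting of $a_d$ $d$-cubes for each positive $a_d$. For two matched patterns, renaming the values gives a bijection between their edges.

Cover all but a fraction $O(1/P)$ of each abstract cube by disjoint sections. Under the bijections, each section becomes a patchwork, whose classes are given by its coordinate in $[d]$. These patchworks occupy a fraction $O(1/K)$ of the kit.

Now take preimages under $\pi$, noting that each clique is a restriction of a patchwork with one class. For $W=\mathbb F_Q^r$, we obtain edge-disjoint cliques and sections in $\mathcal K(W)$. The sections occupy a fraction $O(1/K)$, and a fraction $O(K^2/P)$ is uncovered.

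Blow up this arrangement by $W$. Each clique splits into cliques, and each section becomes a copy of $\mathcal K(W)$, in which we repeat the construction. After $t+1$ rounds, cliques cover all but a fraction $O(K^{-t-1})$ of $\mathcal K(W^{t+1})$.

Finally, split the given points into $P$ equal fibres, discarding fewer than $P$ points. Since $|W|=K^{O(1)}$, copies of $\mathcal K(W^{t+1})$ cover all but a fraction $O(1/P)$ of the complete graph when $C$ is large. □

In the next two lemmas, $Q$ is a prime with $P^4\le Q\le P^{O(1)}$. We take $U\subseteq F=\mathbb F_Q$, $W=F^r$ and $V=U\times W$. Thus $P\le v^{1/13}$ and $K=P^{o(1)}$.

**Lemma 10.** *If $H$ is a $t$-graph on $U$ with sparse complement, then $H(W)$ has a packing with an $O(1/P)$-bounded leave.*

*Proof.* We first correct the uniform weights, by the method of [1]. Let the complement of $H$ be $\theta$-bounded, and put $\Delta=\binom{P-t}{K-t}$. Each $I\in H$ lies in $\Delta-d_I$ cliques of $H$, where $0\le d_I=\tilde O(\theta)\Delta$. It also lies in at least $\frac12\binom{P-t}K$ complete subgraphs on $K+t$ points.

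Give each clique of $H$ weight one. For each $I$, add $d_I/R$ times the average of the decoders for $I$ on these subgraphs. The resulting weights $\omega(B)$ sum to $\Delta$ at each edge. Since $\binom{P-K}t\Delta=\binom Kt\binom{P-t}K$, we have $\omega(B)=1\pm\tilde O(\theta)$.

By Lemma 9, the complete graph on $U$ has a packing with uncovered fraction $\epsilon\le K^{-t}$. Take $m=P^3$ independent random permutations of it, and keep in each only the cliques of $H$. By Hoeffding's inequality, we may assume that the kept cliques through each $I\in H$ have total weight $(1\pm1/P)(1-\epsilon)m$.

Call the $Q^t$ polynomial sections of $\mathcal K(F)$ *colours*. Give each of the $m$ packings $z=\lfloor Q^t/m\rfloor$ colours of its own. An *item* on a kept clique $B$ assigns a colour to each edge of $B$. We construct
$$n_B=\left\lfloor\frac{z\,\omega(B)(1-2/P)}{1-\epsilon}\right\rfloor$$
items on $B$. The number of items at each $I\in H$ then lies between $(1-O(1/P))Q^t$ and $Q^t$.

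Make $\min(n_B,z)$ of the items on $B$ constant, with distinct colours belonging to its packing. At each $I$, give the remaining *extra* items distinct unused colours.

Let $s=\binom Kt$. A clique $B$ has at most $z/s$ extra items. So each extra item $h$ can be grouped with $s-1$ constant items on $B$ of its own, say of colours $z_1,\dots,z_{s-1}$. Order $U$, and list the edges of $B$ lexicographically as $I_1<\dots<I_s$. Replace the group by the items
$$h_i(I)=\begin{cases}z_{i-1}&I<I_i,\\ h(I_i)&I=I_i,\\ z_i&I>I_i,\end{cases}\qquad 1\le i\le s.$$
The colours used at each edge are unchanged.

The comparison of $I$ with $I_i$ depends only on the type of $I$ with respect to the $t$ points of $I_i$ and the $t+1$ gaps they determine. Thus every item is now a patchwork restricted to a $K$-set. By Lemma 8, the preimages of the items split into cliques, and the leave is $O(1/P)$-bounded. □

## 6 Packings which Avoid a Sparse Graph

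We now construct packings which avoid an arbitrary sparse graph $N$. The essential point is that the exponent in the bound on the leave does not depend on how sparse $N$ is.

**Lemma 11.** *Let $N\subseteq\mathcal K(W)$. Suppose that each $(t-1)$-set has at most $\eta|W|$ neighbours in $N$ in each fibre, where $\eta$ is small. Then $\mathcal K(W)\setminus N$ has a packing with an $O(1/P)$-bounded leave.*

*Proof.* We may assume that $\eta\ge1/P$. Choose a reserve $X$ on $U$ whose lists have at least $\eta^{1/(10t)}P$ points.

**Step 1: A switch graph which is a blow-up.** For each $I\in X$, let $Z_I$ consist of $I$ and $K$ auxiliary vertices of its own. For each $K$-set $B\subset Z_I$ and each $\varepsilon\in\{0,1\}^I$, take $2m$ copies of $B$, and put $m$ of them in $\mathcal B_0$. Here $m=K^{O(1)}$ is large enough for Step 2. By Lemma 4, the switch graph of this family embeds in $U$ as a sparse graph $A_0$ disjoint from $X$. Since $t\ge3$, the embedding is injective on each $Z_I$.

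We evaluate polynomials at a vertex through its image in $U$. For $u\in I$, put $d_u=\prod_{u'\in I\setminus\{u\}}(u-u')\cdot(1,0,\dots,0)\in W$. Lift each member $(B,\varepsilon)$ of the family to the $K$-sets
$$\{(u,\ g(u)+\varepsilon_ud_u):u\in B\},$$
where $g$ runs over the polynomials of degree less than $t$ with coefficients in $W$. The term $\varepsilon_ud_u$ is omitted for $u\notin I$.

Let $A$ be the switch graph of the lifted family, with gadgets copied from the original ones. Each gadget has the parameter $g$ of the member to which it is attached. Map its own new vertex which copies $u$ to $(u,g(u))$.

The additive group of polynomials acts regularly on the lifts of each gadget. For connectors, this holds because each lift of one member shares its edge over a given common $t$-set with exactly one lift of the other member. The group also acts regularly on the edges over each edge of $A_0$. Hence the edges of $A$ are mapped bijectively onto $A_0(W)$.

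**Step 2: Using the switch graph.** The *height* of an edge over $I\in X$ is the first coordinate of the coefficient of $\xi^{t-1}$ in its interpolating polynomial. Call the edge *low* if its height is in $\{0,\dots,t-1\}$. Let $Y$ be the union of the sets $A_e\cup\{e\}$ over the low edges $e$.

Fix $t-1$ vertices, and let one more run through a fibre. Then the interpolating polynomial, or the parameter of the gadget containing the edge, runs through $g_0+W\psi$. Here $\psi$ is monic of degree $t-1$ and vanishes exactly at the fixed positions. Hence $Y$ is $O(1/Q)$-bounded.

We claim that for every $L\subseteq X(W)$, the graph $A\cup L$ has a packing with leave in $Y$. Adding $d_u$ at position $u$ raises the height by one. For fixed $g$ and $B\supset I$, the alternating sum over $\varepsilon$ of the lifted cliques is an octahedron over $I$. If its term with $\varepsilon=0$ has height $a$, then one term has height $a+t$, and the others have heights in $\{a,\dots,a+t-1\}$.

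Subtracting these octahedra clears $L$ at the heights $Q-1,Q-2,\dots,t$ in turn. Reduce their coefficients modulo $R$. At each edge which is not low, the error is $R$ times an integer of size $O(1)$, and a decoder with $\varepsilon=0$ corrects it. We obtain a combination of the lifted cliques, with coefficients of size at most $m$, which agrees with $L$ except at low edges. Lemma 5 proves the claim.

**Step 3: Avoiding $N$.** Move the image of this structure by independent random permutations of the fibres. Declare a new vertex of $A$ free if it lies on an edge mapped into $N$. Let $A'$ consist of the edges containing a free vertex.

The image of $A'$ is $\tilde O(\eta)$-bounded with high probability. Indeed, fix $t-1$ vertices and one further fibre, and condition on the permutations of the $t-1$ fibres of these vertices. Each edge under consideration shares a new vertex with $\tilde O(1)$ edges, and each of those is mapped into $N$ with probability at most $\eta$. As the last vertex varies, those edges are shifted by the elements of $W\psi$. So a transposition in an unconditioned fibre changes the count by $\tilde O(1)$, and Azuma's inequality applies.

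Embed $A'$ anew by Lemma 4, using both parts 1 and 2, and avoiding $N\cup X(W)\cup A_0(W)$. Its new image $N'$ lies in $\mathcal K(W)$ and has degrees $\tilde O(\sqrt\eta|W|)$ into each fibre. The new image of $A'\cap Y$ is $\tilde O(Q^{-1/2})$-bounded. Now $A$ avoids $N$, and the image of $Y$ is $O(1/P)$-bounded.

**Step 4: The remaining edges.** Apply Lemma 10 to the complement of $X\cup A_0$ on $U$. Move the packing by fresh random permutations of the fibres, and delete the cliques which have an edge in $N\cup N'$. The cliques through a $(t-1)$-set are otherwise vertex-disjoint. So the conditioning of Step 3 shows that the deleted cliques form an $\tilde O(\sqrt\eta)$-bounded graph.

Let $E$ consist of their edges and the edges vacated in Step 3, excluding those in $N\cup N'$. Attach $K-t$ free vertices to each edge of $E$. Their list is the union of the fibres over the reserve list of its positions. By Lemma 4, with part 2, we can cover $E$ by a packing whose other edges lie in $X(W)\setminus N$.

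Apply Step 2 to the unused part of $X(W)\setminus N$. Only edges of $Y$ and of the leave in Lemma 10 remain. □

**Lemma 12.** *There is $\zeta=\zeta(t)>0$ such that the complement of any sparse graph $N$ has a packing with an $O(v^{-\zeta})$-bounded leave.*

*Proof.* Let $\zeta=1/(5r)$ and $P=\lfloor v^\zeta\rfloor$. By [10], we can choose a prime $Q\ge P^4$ with $(1-O(1/P))v\le PQ^r\le v$.

We show how to improve any packing of the complement of $N$. Identify $U\times W$ with a subset of $V$ by a random injection. Call a set *regular* if it lies in this subset and meets each fibre at most once. Keep the irregular cliques of the packing, and discard the others.

Condition on the coordinates of a regular $(t-1)$-set $f$. A clique through $f$ is irregular and meets a given further fibre with probability $\tilde O(P^{-2})$. These cliques are disjoint outside $f$. By Azuma's inequality, with high probability the regular edges of $N$ and of the kept cliques together satisfy the hypothesis of Lemma 11. Add the packing which that lemma provides.

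A regular $(t-1)$-set lies in $O(v/P)$ irregular $t$-sets, so its degree in the new leave is $O(v/P)$. The degree of an irregular $(t-1)$-set is unchanged, since all its cliques were kept. Any given $(t-1)$-set is regular with probability $1-o(1)$. Starting from the empty packing, we can therefore repeat the step until all degrees are $O(v/P)$. □

**Lemma 13.** *In the translation case, the complement of any invariant sparse graph $N$ has an invariant packing with an $O(v^{-\zeta/2})$-bounded leave.*

*Proof.* Let $M=2^{\lfloor n/2\rfloor}$. Let $F$ be the field of order $v/M$, and let $U\subseteq F$ be an additive subgroup of order $M$. A *cell* is a set $\{(u,g(u)):u\in U\}$, where $g$ is a polynomial over $F$ of degree exactly three.

Distinct cells share no 4-set. A cell contains no plane, since the sum of $g$ on $\{u,u+a,u+b,u+a+b\}$ is its leading coefficient times $ab(a+b)$. Hence a nonzero vector is the difference of at most one pair in a cell, and the translations of $U\times F$ permute the cells freely.

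We proceed in $O(\log v)$ rounds, as in Lemma 12. Suppose that we have an invariant packing whose cliques lie in cells of earlier rounds. Identify $V$ with $U\times F$ by a random affine isomorphism, and let $W$ be the subspace corresponding to $0\times F$. Call a set *regular* if its points are distinct modulo $W$. Keep the irregular cliques, and let $N^+$ be the union of their edges with $N$.

**Claim 1:** With high probability, all regular triples have degree at most $\eta v$ in $N^+$, for a small $\eta\ge v^{-1/4}$.

Fix a triple $f$. For a nonzero $d$ which is not a difference in $f$, let $\mu(d)$ count the cliques through $f$ in which $d$ is a difference. Put $\mu(d)=0$ for the other $d$.

Each earlier cell through $f$ contributes at most one clique to $\mu(d)$, and each round has at most $v/M$ such cells. Thus $\mu(d)=\tilde O(\sqrt v)$, while $\sum_d\mu(d)\le K^2v$. Given that some vectors lie in $W$, a vector outside their span lies in $W$ with probability at most $1/M$. Hence, for fixed $s$,
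$$\mathbb E\Big(\sum_{d\in W}\mu(d)\Big)^s\le\big(2^s\max\mu+K^2v/M\big)^s=\tilde O(v^{s/2}).$$
Taking $s=20$, we find that with high probability this sum is at most $v^{3/4}$ for every $f$. For regular $f$, the sum bounds the number of kept cliques through $f$. The claim follows.

**Claim 2:** Given such a $W$, with high probability $N^+$ induces a $\sqrt\eta$-bounded graph on every cell.

Fix a cell of $U\times F$ and a triple in it, and condition on the image of the triple. Expose the images of up to $s$ more points of the cell. Skip a point if its first coordinate is in the affine span of those already exposed; at each step there are at most $2^{s+2}$ such points.

The image of any other point is uniform outside at most $2^{s+2}$ cosets of $W$. So the $s$-th moment of the degree of the triple within the cell is at most $(2^{s+2}+2\eta M)^s$. This degree exceeds $\sqrt\eta M$ with probability at most $(3\sqrt\eta)^s$. For a large constant $s$, a union bound proves the claim.

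Apply Lemma 12 in one cell from each orbit, avoiding $N^+$, and add all translates of the resulting cliques. A regular triple lies in only $O(\sqrt v)$ 4-sets outside the cells. Its degree in the new leave is therefore $O(vM^{-\zeta})$. The degrees of irregular triples are unchanged.

Each triple is regular with probability $1-o(1)$. So each round can be chosen to halve the number of triples whose degree is too large. □

*Proof of Theorem 6.* Let $N$ be the complement of $G$. Choose a reserve $X$ by Corollary 2, with $5tc<\min(\beta,\zeta/2)$. Let $A$ be given by Lemma 7 for $Y=X\setminus N$.

The graph $N\cup X\cup A$ is sparse. By Lemma 12 or Lemma 13, its complement has an invariant packing whose leave $E$ is $O(v^{-\zeta/2})$-bounded. Cover $E$ using edges of $Y$, as described after Corollary 2. Let $L$ be the unused part of $Y$.

A clique with no planes has trivial stabilizer. So the edge set of every invariant packing in $G$ lies in $\sigma\Lambda$. This includes $A$, by Lemma 7 with the empty graph. Since $G\in\sigma\Lambda$, it follows that $L\in\sigma\Lambda$. By Lemma 7, $A\cup L$ has an invariant decomposition, which completes the decomposition of $G$. □

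## 7 Conclusion and Problems for Future Research

The Steiner system of strength three defined by a binary Steiner structure was extended to strengths four and five, with finitely many possible exceptions among the admissible parameters. In this range, Steiner structures were shown to correspond exactly to the derived systems at $\infty$ of translation invariant systems of strength four. Three questions are left open.

- Are there any exceptional pairs in Theorem 3? Our proof gives no explicit list. In particular, it does not show that the $S_2[2,3,13]$ of [4] yields an $S(4,9,8193)$.
- Can the system of strength five also be made translation invariant, with two fixed points? This requires an analog of Lemma 2 and a treatment of the 5-sets which contain a plane.
- How small can the constant in Theorem 4 be? Some restriction is necessary. The trivial structure $S_2[2,2,4]$ cannot be extended twice, since $S(4,5,17)$ is admissible but does not exist [15].
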